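\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\title[Loewner energy with an arbitrary cut-off]{Loewner energy and Werner's measure: renormalization with an arbitrary cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}
\newtheorem*{ex}{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\m}[1]{\mathbb{#1}}
\def\g{\gamma}
\def\G{\Gamma}
\def\s{\sigma}
\def\Dbar{\overline{\m D}}
\def\Chat{\hat{\m C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\begin{abstract}
Wang expressed the Loewner energy of a Jordan curve as a renormalized mass of Werner's measure, with equipotentials as cut-off. We extend her formula to every cut-off, at the price of one explicit counterterm, and we determine exactly which cut-offs need no counterterm. The proof starts from a Fredholm determinant formula for conformal restriction.
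\end{abstract}

\maketitle

\section{Introduction}

Loewner's equation describes a simple chord by a real driving function $W$. A Brownian driving function gives Schramm's SLE, and the Loewner energy $\frac12\int W'(t)^2dt$ governs the large deviations of $\mathrm{SLE}_\kappa$ as $\kappa\to0$. Rohde and Wang \cite{RW} extended it to a M\"obius invariant energy $I^L\in[0,\infty]$ of Jordan curves. Wang \cite{W2} identified $\pi I^L$ with the universal Liouville action of \cite{TT}, and related it to determinants of Laplacians. The latter relation suggests that $I^L(\G)/12$ is the difference of two infinite masses, that of the loops hitting a circle and that of the loops hitting $\G$. We first recall how this was made rigorous.

Werner's measure \cite{We} is the image of the Brownian loop measure on $\m C$ \cite{LW} under the outer boundary map. The mass $\mc W(K_1,K_2)$ of the loops meeting two disjoint compact sets is finite \cite[Lemma~4]{NW}. Throughout, $\G\subset\m C$ is a Jordan curve and $f$ is a conformal map from the unit disk $\m D$ onto its interior. For a continuum $K\subset\m D$ (a compact connected set with more than one point), put
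$$\Phi_f(K):=12\,\mc W(S^1,K)-12\,\mc W(\G,f(K)).$$

\begin{theorem}[\cite{W3}, Theorems 4.1 and 5.1]\label{thm_wang}
For every Jordan curve $\G$,
\begin{enumerate}[(i)]
\item $\Phi_f(\g)=I^L(f(\g))-I^L(\g)$ if $\g\subset\m D$ is a Jordan curve of finite energy;
\item $\Phi_f(rS^1)\to I^L(\G)$ as $r\uparrow1$.
\end{enumerate}
\end{theorem}

One would like a renormalized quantity not to depend on the cut-off. Let $\Omega_K$ be the component of $\Chat\setminus K$ containing $\infty$, and $\hat K:=\Chat\setminus\Omega_K$. We call a sequence of continua $K_n\subset\m D$ an \emph{exhaustion} if each compact subset of $\m D$ lies in $\hat K_n$ for all large $n$. The question is whether
\begin{equation}\label{eq_main}
\lim_{n\to\infty}\Phi_f(K_n)=I^L(\G).
\end{equation}
We prove the following.
\begin{itemize}
\item For \emph{every} Jordan curve and \emph{every} exhaustion, \eqref{eq_main} holds after subtracting an explicit counterterm, which vanishes for circles. It also holds after averaging over the rotations of $K_n$ (Theorem~\ref{thm_all}). For curves of finite energy, the counterterm is asymptotically a Weil--Petersson pairing of two Schwarzian derivatives (Theorem~\ref{thm_pair}).
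\item We give a necessary and sufficient condition on $(K_n)$ for \eqref{eq_main} itself to hold for all Jordan curves. A strictly weaker condition is necessary and sufficient for all curves of finite energy (Theorem~\ref{thm_cutoff}).
\item If $\G$ has curvature in $L^p$ with $p>1$, then \eqref{eq_main} holds for all exhaustions. This fails for $p=1$. We also characterize the finite energy curves for which \eqref{eq_main} holds whenever $\hat K_n$ is squeezed between disks of radii $r_n^2$ and $r_n$. Even for such cut-offs, and a curve that is $C^{1,\alpha}$ for all $\alpha<1$, the limit can be any element of $[-\infty,\infty]$ (Theorem~\ref{thm_curves}).
\end{itemize}

Theorem~\ref{thm_wang} has been developed in several other directions. Carfagnini and Wang \cite{CW} used it to identify the Onsager--Machlup functional of the SLE loop measure. Luo and Maibach \cite{LM} related the loop mass between two curves to a Liouville action. Lawler, Viklund, Wang and Wolfram \cite{LVWW} split the renormalized mass according to the winding of the loops. The energy of equipotentials is monotone by Viklund and Wang \cite{VW1}, and its divergence at corners was computed by Johansson and Viklund \cite{JV}. To our knowledge, the dependence of the limit on the shape of the cut-off has not been determined before. Among our tools, writing a loop mass as a Fredholm determinant is an idea found in Dub\'edat \cite{Du}, and applying the Dirichlet principle to winding functions comes from \cite{VW1,VW2}.

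One question is not fully settled here. Theorem~\ref{thm_pair} gives an exact criterion for a finite energy curve to satisfy \eqref{eq_main} along all exhaustions, but we do not turn it into an equivalent regularity condition on the curve.

\section{Grunsky operator and winding function}

This section fixes notation and collects the known results that we use. Classical facts on univalent functions and Hardy spaces can be found in \cite{Po1,Po2,Ga}. We write $\m D^*=\Chat\setminus\Dbar$. Affine maps of the image do not change $\Phi_f$, so we may assume $f(0)=0$ and $f'(0)=1$.

We regard the space $\ell^2$ of complex sequences $(x_j)_{j\ge1}$ as a \emph{real} Hilbert space, with $\langle x,y\rangle=\Re\sum x_j\bar y_j$. Traces and determinants are taken over $\m R$. For $F$ univalent in $\m D$, the Grunsky coefficients and the Grunsky operator are defined by
$$\log\frac{F(z)-F(w)}{z-w}=\sum_{j,k\ge0}b_{jk}(F)z^jw^k,\qquad
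\langle B_Fx,y\rangle=\Re\sum_{j,k\ge1}\sqrt{jk}\,b_{jk}(F)x_jy_k.$$
The operator $B_F$ is self-adjoint and antilinear, and $\|B_F\|\le1$ by Grunsky's inequality. If $F$ is univalent near $\Dbar$, then $B_F$ is trace class, $\|B_F\|<1$, and by \cite{TT,W2},
\begin{equation}\label{eq_grunsky}
I^L(F(S^1))=-12\log\det(1-B_F).
\end{equation}
This is the usual formula $-12\sum\log(1-s_j^2)$, since the eigenvalues of $B_F$ are plus and minus the singular values $s_j$ of the Grunsky matrix.

The Schwarzian derivative of $F$ is
\begin{equation}\label{eq_S}
SF=\Big(\frac{F''}{F'}\Big)'-\frac12\Big(\frac{F''}{F'}\Big)^2=6\sum_{j,k\ge1}jk\,b_{jk}(F)z^{j+k-2}.
\end{equation}
For holomorphic functions on $\m D$ we use the Weil--Petersson product
$$(\phi,\psi)=\frac1\pi\int_{\m D}\phi\,\bar\psi\,(1-|z|^2)^2dA,\qquad\text{so that }\|z^{n-2}\|^2=\frac2{n^3-n}.$$
The following are equivalent \cite{Cui,TT,W2}:
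\begin{itemize}
\item $I^L(\G)<\infty$;
\item $f''/f'\in L^2(\m D)$;
\item $\G$ is a quasicircle and $\|Sf\|<\infty$;
\item $f$ extends quasiconformally to $\Chat$, with a dilatation that is square integrable for the hyperbolic area of $\m D^*$.
\end{itemize}

Write $\mc D_U(u)=\frac1\pi\int_U|\nabla u|^2$, omitting $U$ when it is the sphere, and $\mc D(u,v)$ for the associated bilinear form. Let $\g$ be an analytic Jordan curve surrounding $0$. Its \emph{winding function} $\varphi_\g$ is the harmonic extension, to both sides of $\g$, of a continuous branch of the angle from the radial direction to the outer normal. If $g$ maps the exterior of $\g$ conformally onto $\m D^*$ and fixes $\infty$, then $\varphi_\g=\arg(g/(zg'))$ there, up to a constant. If $F$ maps $\m D$ conformally onto the interior and fixes $0$, then by \cite{VW2},
\begin{equation}\label{eq_winding}
I^L(\g)=\mc D(\varphi_\g)+2\log\frac{|F'(0)|}{\capa\g},
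\end{equation}
where $\capa$ is the logarithmic capacity.

Finally, for $p=\sum p_nz^n$ and $b=\sum b_nz^n$ we set
\begin{gather*}
[p,b]=\Re\sum np_n\bar b_n,\qquad\|p\|_{\mc B}=\sup_{\m D}(1-|z|^2)|p'|,\\
\|b\|_*=|b'(0)|+\int_{\m D}|b''|\,dA.
\end{gather*}
Thus $\|p\|_{\mc B}^2\le[p,p]=\mc D_{\m D}(\Im p)$. The quantities $[b,b]^{1/2}$ and $\|b\|_*$ are the seminorms of $\Im b$ in $H^{1/2}(S^1)$ and in the Besov space $B^1_{1,1}(S^1)$. For $b$ holomorphic near $\Dbar$, Bloch space duality \cite[Chapter~5]{Zh} gives, with an absolute constant $C$,
\begin{equation}\label{eq_dual}
|[p,b]|\le C\|p\|_{\mc B}\|b\|_*,\qquad
\|b\|_*\le C\sup_{\substack{p\text{ polynomial}\\ \|p\|_{\mc B}\le1}}[p,b].
\end{equation}

\section{Conformal restriction for continua}

Let $K\subset\m D$ be a continuum, and $g_K:\Omega_K\to\m D^*$ the conformal map with $g_K(z)\sim z/\capa K$ at infinity. Then
$$h_K(z):=1/\overline{g_K(1/\bar z)}$$
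maps the reflected domain $\Omega_K^*\supset\Dbar$ conformally onto $\m D$. For $s>1$ close to $1$, the analytic curves $\g_s=\{|g_K|=s\}$ lie in $\m D$, and $\hat\g_s\downarrow\hat K$ as $s\downarrow1$. A loop meeting $S^1$ and $\hat K$ must meet $K$, and likewise in the image. Since the masses are finite,
\begin{equation}\label{eq_approx}
\Phi_f(\g_s)\to\Phi_f(K)\qquad\text{as }s\downarrow1.
\end{equation}

By a \emph{charge} we mean a real measure of total mass zero with a smooth density on an analytic curve. The logarithmic energy $E(\s,\tau)=-\iint\log|z-w|\,d\s(z)d\tau(w)$ is positive definite on sums of charges, and we write $E(\s)=E(\s,\s)$. Put $x(\s)_j=j^{-1/2}\int z^jd\s$. For charges on $S^1$, these vectors are dense in $\ell^2$. Expanding the logarithms gives
\begin{align}
E(\s,\tau)&=\langle x(\s),x(\tau)\rangle&&\text{for $\s$ on $S^1$ and $\tau$ on $S^1$ or in $\m D$},\label{eq_E1}\\
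E(F_*\tau)&=E(\tau)-\langle B_Fx(\tau),x(\tau)\rangle&&\text{for $\tau$ in $\m D$}.\label{eq_E2}
\end{align}
If $F$ is univalent near $\Dbar$, then \eqref{eq_E2} also holds for $\tau$ on $S^1$.

Let $G_K$ be the Green function of $\Omega_K$, with singularity $-\log|z-w|$. We define a symmetric operator $M_K$ by
$$\langle M_Kx(\s),x(\s)\rangle=E(\s)-\iint G_K\,d\s\,d\s,\qquad\s\text{ a charge on }S^1.$$

\begin{lem}\label{lem_M}
The operator $M_K$ is nonnegative and trace class, with norm less than $1$. Moreover:
\begin{enumerate}[(i)]
\item $M_K\le M_{K'}$ if $\hat K\subset\hat K'$, and $M_{\g_s}\to M_K$ in trace norm as $s\downarrow1$;
\item $M_K-B_{h_K}$ is complex linear;
\item $B_{h_{K_n}}\to0$ in the weak operator topology along any exhaustion.
\end{enumerate}
\end{lem}

\begin{proof}
By the Dirichlet principle,
$$\iint G_K\,d\s\,d\s=\sup\Big\{2\int u\,d\s-\tfrac12\mc D(u):\ u\in C_c^\infty(\Omega_K)\Big\},$$
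and $E(\s)$ is the same supremum over $C^\infty(\Chat)$. Hence $0\le M_K\le M_{K'}\le1$, and $M_{\g_s}$ decreases weakly to $M_K$.

Let $h=h_K$. By reflection, for $z,w\in S^1$ we have $G_K(z,w)=\log|1-h(z)\overline{h(w)}|-\log|h(z)-h(w)|$. So, with $x=x(\s)$,
$$\langle M_Kx,x\rangle=\langle B_hx,x\rangle+\sum_{m\ge1}\frac1m\Big|\int h^md\s\Big|^2.$$
The last sum is unchanged under $x\mapsto ix$, which proves (ii). For $K=rS^1$ we have $h(z)=rz$, so $M_{rS^1}=\operatorname{diag}(r^{2j})$. Comparison with a circle surrounding $K$ shows that $M_K$ is trace class with norm less than $1$. Dominated convergence gives $\tr(M_{\g_s}-M_K)\to0$, which completes (i).

Comparison with circles inside $\hat K_n$ shows that $M_{K_n}\to1$ weakly. Since $2\langle B_hx,x\rangle=\langle M_Kx,x\rangle-\langle M_Kix,ix\rangle$, we obtain (iii).
\end{proof}

\begin{thm}\label{thm_det}
For every Jordan curve $\G$ and every continuum $K\subset\m D$,
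$$\Phi_f(K)=-12\log\det(1-B_fM_K).$$
\end{thm}

\begin{proof}
By \eqref{eq_approx} and Lemma~\ref{lem_M}(i), we may assume that $K=\g$ is an analytic Jordan curve. Let $\mc E$ be the completion for $E$ of the charges on $\g$. By \eqref{eq_E1} and Cauchy--Schwarz, $T\tau:=x(\tau)$ defines a contraction $T:\mc E\to\ell^2$.

Let $\s$ be a charge on $S^1$ and $\s'$ its balayage onto $\g$. The logarithmic potential of $\s-\s'$ is $\int G_\g(\cdot,w)\,d\s(w)$ plus a constant, so it is constant on $\g$. Hence $E(\s',\tau)=E(\s,\tau)$ for all charges $\tau$ on $\g$, that is, $T^*x(\s)=\s'$. Also
$$E(\s')=E(\s',\s)=E(\s)-\iint G_\g\,d\s\,d\s.$$
Thus $TT^*=M_\g$, and in particular $T$ is Hilbert--Schmidt.

Let $F$ map $\m D$ conformally onto the interior of $\g$, and define $J:\ell^2\to\mc E$ by $Jx(\s)=F_*\s$. Applying \eqref{eq_E2} to $F$, $f$ and $f\circ F$, we find
$$J^*J=1-B_F,\qquad J^*(1-T^*B_fT)J=1-B_{f\circ F}.$$
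Since $\|B_F\|<1$ and $J$ has dense range, $J$ is invertible. Therefore
$$\frac{\det(1-B_{f\circ F})}{\det(1-B_F)}=\det(1-T^*B_fT)=\det(1-B_fM_\g).$$
We conclude by \eqref{eq_grunsky} and Theorem~\ref{thm_wang}(i).
\end{proof}

\section{Renormalization along an arbitrary exhaustion}

We define the counterterm by
$$R_f(K):=12\tr(B_fB_{h_K})=24\Re\sum_{j,k\ge1}jk\,b_{jk}(f)\,\overline{b_{jk}(h_K)}.$$
The series converges absolutely because $h_K$ is univalent near $\Dbar$. It vanishes when $K$ is a circle.

\begin{thm}\label{thm_all}
Let $\G$ be any Jordan curve. Then $\Phi_f(K)-R_f(K)$ is a nondecreasing function of $\hat K$ with values in $[0,I^L(\G)]$. For every exhaustion,
$$I^L(\G)=\lim_{n\to\infty}\big(\Phi_f(K_n)-R_f(K_n)\big)=\lim_{n\to\infty}\frac1{2\pi}\int_0^{2\pi}\Phi_f(e^{i\theta}K_n)\,d\theta.$$
\end{thm}

\begin{proof}
Let $A_K=M_K^{1/2}B_fM_K^{1/2}$. An antilinear trace class operator has real trace zero, so Lemma~\ref{lem_M}(ii) gives $R_f(K)=12\tr A_K$. By Theorem~\ref{thm_det},
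$$Q(K):=\Phi_f(K)-R_f(K)=12\sum_\lambda\big(-\log(1-\lambda)-\lambda\big),$$
where $\lambda$ runs over the eigenvalues of $A_K$. The summand is nonnegative, and increases with $|\lambda|$ on each side of $0$.

If $\hat K\subset\hat K'$, then $M_K\le M_{K'}$, so $M_K^{1/2}=M_{K'}^{1/2}X$ for a contraction $X$. Thus $A_K=X^*A_{K'}X$. By the min-max principle, the $j$-th largest positive eigenvalue of $\pm A_K$ is at most that of $\pm A_{K'}$. Hence $Q(K)\le Q(K')$.

Now $Q(rS^1)=\Phi_f(rS^1)$ increases to $I^L(\G)$ by Theorem~\ref{thm_wang}(ii). So $Q\le I^L(\G)$, and whenever $r\Dbar\subset\hat K_n$,
$$\Phi_f(rS^1)\le Q(e^{i\theta}K_n)\le I^L(\G)\qquad\text{for all }\theta.$$
This gives the first limit. Rotating $K$ conjugates $M_K$ by $\operatorname{diag}(e^{ij\theta})$, so $\Phi_f(e^{i\theta}K)$ is continuous in $\theta$. It also multiplies $b_{jk}(h_K)$ by $e^{-i(j+k)\theta}$, so $R_f(e^{i\theta}K)$ has mean zero. The second limit follows.
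\end{proof}

For curves of finite energy, only the Schwarzian derivatives matter in the limit.

\begin{thm}\label{thm_pair}
If $I^L(\G)<\infty$, then $\Phi_f(K)-2\Re(Sf,Sh_K)$ is bounded uniformly in $K$, and along every exhaustion,
$$\Phi_f(K_n)=I^L(\G)+2\Re(Sf,Sh_{K_n})+o(1).$$
\end{thm}

\begin{proof}
Write $b_{jk}=b_{jk}(f)$. We first show that
\begin{equation}\label{eq_hankel}
\sqrt{jk}\,b_{jk}=\sqrt{jk}\,\alpha_{j+k}+X_{jk}
\end{equation}
for a sequence $(\alpha_n)$ and a trace class matrix $X$. We use the standard solution of the Beltrami equation by the Beurling transform $\mc S$, which is an isometry of $L^2(\m C)$.

The map $F(z)=1/f(1/z)$ extends from $\m D^*$ to a quasiconformal map of $\m C$ whose dilatation $\nu$ satisfies $\int_{\m D}|\nu|^2(1-|z|^2)^{-2}dA<\infty$. If $P_k$ is the $k$-th Faber polynomial of $F$, then
$$P_k(F(z))=z^k-k\sum_{j\ge1}b_{jk}z^{-j},\qquad|z|>1.$$
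So $P_k\circ F-z^k$ is the Cauchy transform of $\omega=\bar\partial(P_k\circ F)\in L^2(\m D)$. This gives
$$-kb_{jk}=\frac1\pi\int_{\m D}z^{j-1}\omega\,dA,\qquad\omega=\nu\,(kz^{k-1}+\mc S\omega).$$
Solving for $\omega$ and putting $e_k=\sqrt{k/\pi}\,z^{k-1}1_{\m D}$, we obtain
$$\sqrt{jk}\,b_{jk}=-\int\nu e_je_k\,dA-\int(\nu e_j)\,\mc S(1-\nu\mc S)^{-1}(\nu e_k)\,dA.$$
The first term has the form $\sqrt{jk}\,\alpha_{j+k}$. The second is a bounded operator placed between two Hilbert--Schmidt operators, because
$$\sum_k\|\nu e_k\|_{L^2}^2=\frac1\pi\int_{\m D}\frac{|\nu|^2}{(1-|z|^2)^2}\,dA<\infty.$$
This proves \eqref{eq_hankel}.

The $e_k$ are orthonormal, so the singular value decomposition of $X$ shows that $\xi:=6\pi\sum X_{jk}e_je_k$ belongs to $L^1(\m D)$. Since $6\sum_{j+k=n}jk=n^3-n$, formula \eqref{eq_S} gives $Sf-\xi=\sum(n^3-n)\alpha_nz^{n-2}$. Inserting \eqref{eq_hankel} in the definition of $R_f$ and using \eqref{eq_S} for $h=h_K$, we get
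$$R_f(K)=2\Re(Sf,Sh)-2\Re(\xi,Sh)+24\Re\sum X_{jk}\sqrt{jk}\,\overline{b_{jk}(h)}.$$
The last two terms are bounded uniformly in $K$, since $(1-|z|^2)^2|Sh|\le6$ and $\|B_h\|\le1$. Along an exhaustion $B_h\to0$ weakly, and hence $Sh\to0$ pointwise by \eqref{eq_S}. So both terms tend to $0$, and Theorem~\ref{thm_all} completes the proof.
\end{proof}

\section{Cut-offs that need no counterterm}

Let $\mu_K$ be the equilibrium measure of $K$. Then
\begin{equation}\label{eq_equil}
\log\frac{h_K(z)}z=\log\capa K-\int\log(1-\bar wz)\,d\mu_K(w),
\end{equation}
so $zh_K'/h_K=\int(1-\bar wz)^{-1}d\mu_K(w)$ has positive real part on $\Dbar$. We set
$$q_K:=\log\frac{zh_K'}{h_K},\qquad
\vartheta_K:=\Im q_K\big|_{S^1}=\arg\frac{g_K}{zg_K'}\Big|_{S^1}\in\Big(-\frac\pi2,\frac\pi2\Big).$$
Thus $\vartheta_K$ is the angle, on $S^1$, between the radius and the electrostatic field of $K$.

\begin{thm}\label{thm_cutoff}
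Let $(K_n)$ be an exhaustion.
\begin{enumerate}[(i)]
\item Formula \eqref{eq_main} holds for all $\G$ of finite energy and all $f$ if and only if $(\vartheta_{K_n})$ is bounded in $H^{1/2}(S^1)$.
\item It holds for all Jordan curves $\G$ and all $f$ if and only if
$$\vartheta_{K_n}=u_n|_{S^1}+v_n,$$
where the $u_n$ are functions on $\Chat$, harmonic in $\Omega_{K_n}$, with $\sup_n\mc D(u_n)<\infty$, and $(v_n)$ is bounded in $B^1_{1,1}(S^1)$.
\end{enumerate}
\end{thm}

\begin{rk}
Theorem~\ref{thm_wang}(ii) is the case $\vartheta_{K_n}=0$. By \eqref{eq_winding}, any exhaustion by analytic curves $\g_n$ of bounded energy satisfies (ii), with $u_n=\varphi_{\g_n}$.
\end{rk}

The proof uses two lemmas. Discarding finitely many terms, we assume for the rest of this section that $\hat K\supset\frac12\Dbar$.

\begin{lem}\label{lem_compare}
With $q=q_K$ and an absolute constant $C$,
$$(\sqrt2-1)[q,q]^{1/2}-C\le\|Sh_K\|\le(\sqrt2+1)[q,q]^{1/2}+C.$$
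\end{lem}

\begin{proof}
Since $\Re e^q>0$, the Schwarz--Pick lemma gives $\|q\|_{\mc B}\le2$. By \eqref{eq_equil}, the function $L=\log(h_K/z)$ satisfies
$$[L,L]=-\iint\log|1-z\bar w|\,d\mu_K\,d\mu_K\le-\iint\log|z-w|\,d\mu_K\,d\mu_K\le\log2.$$
As $\log h_K'=q+L$, we have
$$Sh_K=q''-\tfrac12q'^2+\big(L''-q'L'-\tfrac12L'^2\big),$$
and the bracket has bounded norm. Write $q=\sum c_nz^n$. Then $\sum|c_n|^2\le\pi^2/2$ because $|\Im q|<\pi/2$, and so
$$\|q''\|^2=2\sum\frac{n(n-1)}{n+1}|c_n|^2=2[q,q]+O(1).$$
Finally $\|\frac12q'^2\|\le\frac12\|q\|_{\mc B}[q,q]^{1/2}\le[q,q]^{1/2}$.
\end{proof}

For $p$ holomorphic in $\m D$, call a function $\chi$ of finite Dirichlet energy on $\Chat$ \emph{admissible} if $\chi-\Im p$ is constant near $\hat K$. Let $m_K(p)$ be the infimum of $\mc D(\chi)$ over admissible $\chi$. Then $m_K^{1/2}$ is a real seminorm, continuous for locally uniform convergence, and
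\begin{equation}\label{eq_m}
\frac1\pi\int_{\hat K}|p'|^2dA\le m_K(p)\le2[p,p].
\end{equation}

Suppose that $\mc D(u)<\infty$ and $u$ is harmonic in $\Omega_K$. Write $u=\Im c$ on $S^1$, with $c$ holomorphic near $\Dbar$. Then
\begin{equation}\label{eq_green}
\mc D(u,\chi)=2[p,c]\qquad\text{for all admissible }\chi.
\end{equation}
Indeed, the left side does not depend on $\chi$, by harmonicity of $u$. If $p$ is a polynomial, take $\chi=\Im p$ in $\m D$, extended by reflection. This function is harmonic off $S^1$, which gives \eqref{eq_green}. The general case follows by Taylor approximation. When $K$ is an analytic curve, it is enough that $\chi-\Im p$ be constant on $\hat K$.

\begin{lem}\label{lem_two}
Let $p=\log(zf'/f)$ and $q=q_K$. There is $C_f$, independent of $K$, such that
$$\Phi_f(K)\ge4[p,q]+\tfrac14m_K(p)-3[q,q]-C_f.$$
If $f$ extends to a $2$-quasiconformal map of $\Chat$, then also
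$$\Phi_f(K)\le4[p,q]+3m_K(p)+2[q,q]+C_f.$$
\end{lem}

\begin{proof}
Let $\g=\g_s$. Then $q_\g=q$, and $\varphi_\g=\Im q$ on $S^1$ up to a constant, so $\mc D_{\m D^*}(\varphi_\g)=[q,q]$. By Theorem~\ref{thm_wang}(i) and \eqref{eq_winding},
$$\Phi_f(\g)=\mc D(\varphi_{f(\g)})-\mc D(\varphi_\g)-2\log\frac{\capa f(\g)}{\capa\g}.$$
The last term is bounded in terms of $f$, since $\frac12\Dbar\subset\hat\g\subset\m D$. The map $f$ turns normals by $\arg f'$ and radii by $\arg(f/z)$. So for a suitable branch, $\varphi_{f(\g)}\circ f=\varphi_\g+\Im p$ on $\g$, hence on $\hat\g$. For any $\chi$ of finite energy equal to $\Im p$ on $\hat\g$, \eqref{eq_green} gives
$$\mc D(\varphi_\g+\chi)=\mc D(\varphi_\g)+4[p,q]+\mc D(\chi).$$

For the lower bound, take $\chi=\varphi_{f(\g)}\circ f-\varphi_\g$ in $\m D$, extended by reflection. It is admissible for $K$. By conformal invariance and $(a+b)^2\le3a^2+\frac32b^2$,
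$$\mc D(\varphi_{f(\g)})\ge\mc D_{\m D}(\varphi_\g+\chi)\ge\mc D(\varphi_\g+\chi)-3[q,q]-\tfrac34\mc D(\chi).$$

For the upper bound, let $\chi$ be any function of finite energy equal to $\Im p$ near $\hat K$. For $s$ close to $1$, the function $(\varphi_\g+\chi)\circ f^{-1}$ agrees with $\varphi_{f(\g)}$ on $f(\hat\g)$. By the Dirichlet principle,
\begin{align*}
\mc D(\varphi_{f(\g)})&\le\mc D_{\m D}(\varphi_\g+\chi)+2\mc D_{\m D^*}(\varphi_\g+\chi)\\
&\le\mc D(\varphi_\g+\chi)+2[q,q]+2\mc D(\chi).
\end{align*}
In both cases we let $s\downarrow1$ and use \eqref{eq_approx}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cutoff}]
We write $h_n,q_n,m_n$ for the objects attached to $K_n$.

(i) By Lemma~\ref{lem_compare}, the condition says that $\|Sh_n\|$ is bounded. In that case $Sh_n\to0$ weakly, since it does so pointwise, and Theorem~\ref{thm_pair} gives \eqref{eq_main}.

Conversely, any holomorphic $\phi$ satisfies $(1-|z|^2)^2|\phi|\le\sqrt3\,\|\phi\|$. By the Ahlfors--Weill theorem, every $\phi$ of small norm is therefore the Schwarzian of a conformal map onto a bounded quasidisk, whose boundary then has finite energy. By Theorem~\ref{thm_pair}, $\Re(\phi,Sh_n)\to0$ for all such $\phi$. The uniform boundedness principle bounds $\|Sh_n\|$.

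(ii) We show that both statements are equivalent to the existence of $C$ such that
\begin{equation}\label{eq_crit}
|[p,q_n]|\le C\big(\|p\|_{\mc B}+m_n(p)^{1/2}\big)\qquad\text{for all $n$ and all polynomials }p.
\end{equation}
By taking Fej\'er means, \eqref{eq_crit} extends to all $p$ with $\|p\|_{\mc B}<\infty$.

\emph{The decomposition is equivalent to \eqref{eq_crit}.} It implies \eqref{eq_crit} by \eqref{eq_green} and \eqref{eq_dual}. Conversely, consider the real vector space of pairs $(p,\chi)$, modulo constants, with $p$ a polynomial and $\chi$ admissible for $p$ and $K_n$. By \eqref{eq_crit} and the Hahn--Banach theorem, on this space
$$2[p,q_n]=\Lambda_n(p)+\mc D(u_n,\chi),$$
where $|\Lambda_n(p)|\le2C\|p\|_{\mc B}$ and $\mc D(u_n)^{1/2}\le2C$. Taking $p=0$ shows that $u_n$ is harmonic in $\Omega_{K_n}$. Write $\vartheta_{K_n}-u_n=\Im b_n$ on $S^1$. Then $\Lambda_n(p)=2[p,b_n]$ by \eqref{eq_green}, so $\|b_n\|_*$ is bounded by \eqref{eq_dual}.

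\emph{\eqref{eq_crit} implies \eqref{eq_main}.} Taking $p=q_n$ and using \eqref{eq_m} shows that $[q_n,q_n]$ is bounded. So curves of finite energy are covered by (i). Suppose $I^L(\G)=\infty$. The function $L=\log(f/z)$ satisfies $[L,L]<\infty$, because $f(\m D)$ has finite area and $f/z$ is bounded away from $0$. Also $\|\log f'\|_{\mc B}\le6$. Hence $p=\log f'-L$ has $\|p\|_{\mc B}<\infty$ and $[p,p]=\infty$. By \eqref{eq_m}, $m_n(p)\to\infty$. Lemma~\ref{lem_two} now gives
$$\Phi_f(K_n)\ge\tfrac14m_n(p)-4C\,m_n(p)^{1/2}-O(1)\longrightarrow\infty.$$

\emph{\eqref{eq_main} for all curves implies \eqref{eq_crit}.} By (i), $[q_n,q_n]$ is bounded. Let $\mc B_0$ be the completion for $\|\cdot\|_{\mc B}$ of the polynomials vanishing at $0$. If $P\in\mc B_0$ and $\|P\|_{\mc B}<1/3$, then $f=\int_0^ze^P$ extends to a $2$-quasiconformal map of $\m C$, by Becker's theorem \cite{Be}. By assumption, $\Phi_f(K_n)$ is bounded below. Apply the upper bound of Lemma~\ref{lem_two}, in which $p=P-L$ with $[L,L]<\infty$. It yields
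$$\inf_n\big(4[P,q_n]+6m_n(P)\big)>-\infty.$$
Each function under the infimum is continuous on $\mc B_0$. By Baire's theorem, the infimum is bounded below on a closed ball of some radius $\delta>0$. We may take its centre $P_0$ to be a polynomial, so that $[P_0,q_n]$ and $m_n(P_0)$ are bounded. Hence, for some $C'$,
$$4[P,q_n]+12m_n(P)\ge-C'\qquad\text{for all $n$ and all }\|P\|_{\mc B}\le\delta.$$
Applying this to $P=\pm\delta\,(p-p(0))/(\|p\|_{\mc B}+m_n(p)^{1/2})$ gives \eqref{eq_crit}.
\end{proof}

\begin{ex}
Fix $\alpha>0$, let $c=n^{-\alpha}$, and consider for large $n$ the lemniscates $K_n=\{|z^n-c|=2c\}$. They form an exhaustion. Formula \eqref{eq_main} holds for all finite energy curves exactly when $\alpha\ge1/2$, and for all Jordan curves exactly when $\alpha\ge1$.

Indeed $q_n=-\log(1-cz^n)$, so $[q_n,q_n]\sim nc^2$ and $\|q_n\|_*=O(nc)$. For $1/2\le\alpha<1$, condition \eqref{eq_crit} fails with $p=z^n$, since $[p,q_n]=nc$, $\|p\|_{\mc B}\le2$ and $m_n(p)\le18nc^2$.
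\end{ex}

\section{Curves that need no counterterm}

We now fix the curve and vary the cut-off. Call an exhaustion \emph{thin} if $r_n^2\Dbar\subset\hat K_n\subset r_n\Dbar$ for some $r_n<1$. A rectifiable curve has \emph{curvature in $L^p$} if its tangent angle is an absolutely continuous function of arclength with derivative in $L^p$.

\begin{thm}\label{thm_curves}
\leavevmode
\begin{enumerate}[(i)]
\item A curve of finite energy satisfies \eqref{eq_main} for all thin exhaustions if and only if
\begin{equation}\label{eq_zyg}
\lim_{r\to1}\,(1-r)\int_0^{2\pi}|Sf(re^{i\theta})|\,d\theta=0.
\end{equation}
\item If $f''/f'$ is in the Hardy space $H^1$, then \eqref{eq_main} holds for all exhaustions. This is the case if $\G$ has curvature in $L^p$ for some $p>1$.
\item There is a curve of finite energy, of class $C^{1,\alpha}$ for all $\alpha<1$, such that every element of $[-\infty,\infty]$ is the limit of $\Phi_f(K_n)$ along some thin exhaustion by analytic curves.
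\item There is a curve of finite energy, with curvature in $L^1$, such that $\Phi_f(K_n)\to\infty$ along some exhaustion.
\end{enumerate}
\end{thm}

In view of Theorem~\ref{thm_pair}, we need upper bounds on $Sh_K$ and a way to prescribe it. The pointwise inequalities in the next proof are the classical ones of Pick and Nehari for bounded univalent functions.

\begin{lem}\label{lem_carleson}
Let $h=h_K$ and $\delta=(1-|z|^2)|h'|/(1-|h|^2)$. Then
$$(1-|z|^2)^2|Sh|\le6\min(\delta^2,1-\delta^2)\qquad\text{in }\m D.$$
Moreover $(1-|z|)|Sh|\,dA$ is a Carleson measure, with an absolute bound on its Carleson norm.
\end{lem}

\begin{proof}
Put $u=-\log\delta\ge0$. We prove the first inequality together with
$$(1-|z|^2)|\nabla u|\le4(1-\delta).$$
Composing with automorphisms of $\m D$, we may assume $z=h(0)=0$ and $h'(0)=\delta$. The Kraus--Nehari bound for $h^{-1}$, which is meromorphic and univalent in $\m D$, gives $|Sh(0)|\le6\delta^2$. The same bound and Bieberbach's inequality, applied to the univalent functions $h/(1-e^{i\theta}h)^2$, give for all $\theta$
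$$|Sh(0)-6e^{2i\theta}\delta^2|\le6,\qquad|h''(0)/\delta+4e^{i\theta}\delta|\le4.$$
Since $|\nabla u(0)|=|h''(0)|/\delta$, both claims follow.

Now $\Delta u=4(1-\delta^2)/(1-|z|^2)^2$, so $|\nabla u|^2\le4\Delta u$. The function $w=1-e^{-u/8}$ takes values in $[0,1]$, and
$$\Delta w=\tfrac18e^{-u/8}\big(\Delta u-\tfrac18|\nabla u|^2\big)\ge\frac{\delta^2(1-\delta^2)}{4(1-|z|^2)^2}\ge\frac{|Sh|}{48}.$$
By the Riesz decomposition of $w$, for all $a\in\m D$,
$$\int_{\m D}\frac{(1-|a|^2)(1-|z|^2)}{|1-\bar az|^2}|Sh|\,dA\le96\int_{\m D}\log\Big|\frac{1-\bar az}{z-a}\Big|\,\Delta w\,dA\le192\pi.$$
This is the Carleson condition \cite[Lemma~VI.3.3]{Ga}.
\end{proof}

\begin{lem}\label{lem_build}
There is $\eta>0$ with the following property. Let $N\ge1$ be an integer, and $\psi$ a polynomial with exponents in $[N,4N]$ and $|\psi|\le\eta N^2$ on $S^1$. Then $\psi=Sh_\g$ for an analytic Jordan curve $\g$ with $e^{-2/N}\Dbar\subset\hat\g\subset e^{-1/N}\Dbar$.
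\end{lem}

\begin{proof}
We work in the disk $|z|\le e^{2/N}$, where $|z|^N\le e^2$ and, by the maximum principle, $|\psi|\le e^6\eta N^2|z|^N$. Let $y$ solve
$$y(z)=1-\frac12\int_0^z(z-t)\psi(t)y(t)\,dt.$$
For small $\eta$, this equation gives first $|y|\le2$ and then $|y-1|\le C\eta|z|^N$, with $C$ absolute. So $H=\int_0^zy^{-2}$ satisfies
$$SH=-2y''/y=\psi,\qquad\Re H'>0,\qquad|H(z)-z|<\frac1{2N}$$
if $\eta$ is small enough. In particular $H$ is univalent. Let $\rho=(e^{1/N}+e^{2/N})/2$. By Rouch\'e's theorem, $H^{-1}(\rho S^1)$ is an analytic Jordan curve separating the circles of radii $e^{1/N}$ and $e^{2/N}$. Its reflection $\g$ in $S^1$ has $h_\g=H/\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_curves}]
By Theorem~\ref{thm_pair}, for curves of finite energy \eqref{eq_main} is equivalent to $\Re(Sf,Sh_{K_n})\to0$.

(i) Let $\beta(y)=y\int|Sf((1-y)e^{i\theta})|\,d\theta$. Suppose $r^2\Dbar\subset\hat K\subset r\Dbar$, and put $\varepsilon=1-r$, $y=1-|z|$. Comparing the hyperbolic metric of $\Omega_K^*$ with those of $r^{-1}\m D$ and $r^{-2}\m D$ gives $\delta\le Cy/\varepsilon$ and $1-\delta\le C\varepsilon/y$. By Lemma~\ref{lem_carleson},
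$$|(Sf,Sh_K)|\le C\int_0^{1/\varepsilon}\beta(\varepsilon t)\min(t,t^{-2})\,dt.$$
Under \eqref{eq_zyg}, this tends to $0$ with $\varepsilon$, by dominated convergence.

For the converse, let $k\ge1$ and $N=2^{k-1}$. Let $V_k$ be the kernel whose Fourier coefficients are $1$ at $2N$, zero outside $(N,4N)$, and linear on $[N,2N]$ and $[2N,4N]$. It is a combination of two shifted Fej\'er kernels, and $\|V_k\|_{L^1}\le3/2$ for the normalized measure on $S^1$. Let $\phi_k=V_k*Sf$, and choose $u$ on $S^1$ with $|u|=1$ and $\phi_k\bar u=|\phi_k|$. By Bernstein's inequality,
$$\psi_k=cN^{-1}\big(z^3\,(V_k*u)\big)'''$$
satisfies the hypothesis of Lemma~\ref{lem_build} for a small absolute $c>0$. Comparing coefficients, $(Sf,\psi_k)=2cN^{-1}\|\phi_k\|_{L^1}$. So if \eqref{eq_main} holds for all thin exhaustions, then $\|\phi_k\|_{L^1}=o(2^k)$. Since $Sf-\sum_k\phi_k$ is a polynomial of degree at most one,
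$$\frac1{2\pi}\int|Sf(re^{i\theta})|\,d\theta\le C+\sum_kr^{2^{k-1}}\|\phi_k\|_{L^1}=o\Big(\frac1{1-r}\Big).$$

(ii) Let $A=f''/f'\in H^1$. Then $A\in L^2(\m D)$, so the energy is finite. Let $Y_r$ be the nontangential maximal function of $(1-|z|)|Sf|1_{|z|>r}$. Recall that $Sf=A'-A^2/2$ and $(1-|z|)|A|\le6$. By Cauchy's estimate, $Y_r$ is bounded by a multiple of the maximal function of $A$ over wider cones, which is integrable. Also $Y_r\to0$ as $r\to1$ wherever $A$ has a nontangential limit. Hence $\|Y_r\|_{L^1}\to0$. By Lemma~\ref{lem_carleson} and Carleson's inequality,
$$|(Sf,Sh_{K_n})|\le\int_{|z|\le r}|Sf|\,|Sh_{K_n}|\,dA+C\|Y_r\|_{L^1}.$$
We let $n\to\infty$ and then $r\to1$.

If $\G$ has curvature in $L^p$ with $1<p<\infty$, it is $C^{1,1-1/p}$. By Kellogg's theorem, $f'$ is continuous and nonzero on $\Dbar$. So $\arg f'(e^{i\theta})$ has a derivative in $L^p$, whose Poisson integral is $\Re(zA)$. By M.~Riesz's theorem, $A\in H^p\subset H^1$.

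(iii) Define $f$ by $\log f'=\frac14\sum_{k\ge1}k2^{-k}z^{2^k}$. This function is bounded by $1/2$, is H\"older of every order less than one, and has finite Dirichlet integral. So $\Re f'>0$ on $\Dbar$, and $f(S^1)$ is a Jordan curve of finite energy with the stated regularity. For $N=2^k-2$, the coefficient of $z^N$ in $Sf$ is $\frac14k(2^k-1)-\frac1{32}(k-1)^2$. Hence
$$2(Sf,N^2z^N)\sim k\qquad\text{as }k\to\infty.$$
Apply Lemma~\ref{lem_build} to $\psi=\lambda_kN^2z^N$. By choosing $\lambda_k\in[-\eta,\eta]$, we can give the pairing in Theorem~\ref{thm_pair} any limit.

(iv) Take $\log f'=P=c\sum_{n\ge2}z^n/(n\log n)$ with $c>0$, so that $[P,P]<\infty$. The series $\sum\cos(n\theta)/\log n$ is the Fourier series of an integrable function \cite[Section~V.1]{Zy}. So $\arg f'$ is absolutely continuous on $S^1$, and for small $c$ it is bounded by $\pi/4$. Then $f'\in H^1$ and $f$ is injective on $\Dbar$. Since $f'\ne0$ almost everywhere on $S^1$, the angle $\theta$ is an absolutely continuous increasing function of arclength. Thus $f(S^1)$ has finite energy and curvature in $L^1$.

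Fix $0<s<1$ and let $K=s\Dbar\cup[s,t]$ with $t\uparrow1$. Put $\kappa(z)=sz/(1+sz)^2$. Then $h_K$ is a M\"obius image of $\sqrt{\kappa(1/t)-\kappa}$, so in $\m D$,
$$Sh_K=\frac38\Big(\frac{\kappa'}{\kappa-\kappa(1/t)}\Big)^2+S\kappa=\frac{3t^2}{8(1-tz)^2}+O\Big(\frac1{|1-tz|}\Big),$$
uniformly for $t$ near $1$. The error term has bounded Weil--Petersson norm. Write $Sf=\sum a_nz^{n-2}$, and note that $\sum|a_n|n^{-3}<\infty$ because $\|Sf\|<\infty$. By Theorem~\ref{thm_pair},
$$\Phi_f(K)=\frac32\sum\frac{a_nt^n}{n(n+1)}+O(1)=\frac32\int_0^t(t-x)Sf(x)\,dx+O(1).$$
Since $P'(x)=O\big(1/((1-x)\log\frac e{1-x})\big)$, the integral $\int_0^1(1-x)P'(x)^2dx$ is finite. Therefore $\Phi_f(K)=\frac32P(t)+O(1)$, which tends to $\infty$ as $t\to1$. Choosing $s_n\to1$, and then $t_n$ close enough to $1$, gives the required exhaustion.
\end{proof}

\end{document}
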